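\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the circular chromatic number of iterated Mycielski graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1999, Chang, Huang and Zhu conjectured that the $t$-th iterated Mycielskian of $K_n$ has circular chromatic number $n+t$ whenever $n\geq t+2$, and they showed that this fails for $n=t+1$. Simonyi and Tardos (2006) proved the conjecture for even $n+t$. For odd $n+t$, the results of Hajiabolhassan and Zhu (2003), Liu (2004), and Ma and Cai (2010) all require $n$ to be exponential in $t$.

We prove the conjecture for all $n\geq 4t+1$. Thus the threshold for $n$ is linear in $t$, as the conjecture predicts. The cases $t+3\leq n\leq 4t$ with $n+t$ odd are not decided here. We also obtain a threshold linear in $t$ for the iterated Mycielskians of Kneser graphs and of almost $s$-stable Kneser graphs. The proofs combine the Borsuk--Ulam theorem with an argument on the residues of stable sets and, for the Kneser graphs, a labeling of Chen (2017).
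\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. The \textit{distance} between two elements of $\mathbb{Z}_p$ is their distance on the $p$-cycle. A subset of $\mathbb{Z}_p$ is $q$\textit{-stable} if its elements are pairwise at distance at least $q$. A $(p,q)$\textit{-coloring} of a graph $G$ is a map $c:V(G)\to\mathbb{Z}_p$ that gives adjacent vertices colors at distance at least $q$. The \textit{circular chromatic number} $\chi_c(G)$ is the infimum of $p/q$ over all such colorings. If $G$ is finite and has an edge, then the infimum is attained by a coloring with $\gcd(p,q)=1$, and
\[
\chi(G)-1<\chi_c(G)\leq\chi(G);
\]
see \cite{Vince,BH,Zhu}. A basic question of the subject is which graphs satisfy $\chi_c=\chi$.

For $n\geq 2k$, the \textit{Kneser graph} $KG(n,k)$ joins two $k$-subsets of $[n]$ when they are disjoint. A subset of $[n]$ is \textit{almost $s$-stable} if distinct elements differ by at least $s$. For $s\geq2$ and $n\geq sk$, we write $KG_s(n,k)$ for the subgraph induced by the almost $s$-stable $k$-sets. Lov\'asz \cite{Lovasz} proved that $\chi(KG(n,k))=n-2k+2$, and Chen \cite{Chen11} proved that $\chi_c(KG(n,k))$ has the same value. Later Chen \cite{Chen17} showed that $\chi(KG_s(n,k))=n-s(k-1)$.

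The \textit{Mycielskian} $M(G)$ is obtained from $G$ in two steps. For each vertex $v$, add a \textit{twin} $v'$ adjacent to the neighbors of $v$ in $G$. Then add an \textit{apex} adjacent to all the twins. Put $M^0(G)=G$ and $M^t(G)=M(M^{t-1}(G))$. Mycielski's argument \cite{Myc} gives $\chi(M^t(G))=\chi(G)+t$.

The circular chromatic number behaves less regularly. Chang, Huang and Zhu \cite{CHZ} proved that
\begin{equation}\label{drop}
\chi_c(M^t(K_{t+1}))\leq\chi(M^t(K_{t+1}))-\tfrac12\qquad(t\geq1),
\end{equation}
and they proposed the following.

\begin{conjecture}[Chang, Huang and Zhu]\label{conj}
If $n\geq t+2$, then $\chi_c(M^t(K_n))=n+t$.
\end{conjecture}

They confirmed the conjecture for $t=1,2$, and Fan \cite{Fan} extended this line of work to graphs with universal vertices. Simonyi and Tardos \cite{ST} derived the case of even $n+t$ from their Zig-zag theorem. A similar argument for Schrijver graphs is due to Meunier \cite{Meunier}. These arguments do not apply when the chromatic number is odd. For odd $n+t$, the best results that we know of are the following.

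\begin{theorem}\label{known}
Conjecture \ref{conj} holds if $n\geq 2^t+2$ \textup{(Hajiabolhassan and Zhu \cite{HZ})}, if $t\geq3$ and $n\geq2^{t-1}+2t-2$ \textup{(Liu \cite{Liu})}, and if $t\geq4$ and $n\geq\frac{11}{12}2^{t-1}+2t+\frac13$ \textup{(Ma and Cai \cite{MC})}.
\end{theorem}

In the same direction, Alishahi and Hajiabolhassan \cite{AH} proved that $M^t(KG(n,k))$ satisfies $\chi_c=\chi$ once $n$ exceeds a threshold that grows exponentially with $t$.

To see where the exponential comes from, divide the vertices of $M^t(G)$ into \textit{copies} and \textit{roots}. Each vertex of $G$ is a copy of itself, and a twin of a copy of $v$ is again a copy of $v$. Each apex is a root, and so is each twin of a root. We regard $G$ as a subgraph of $M^t(G)$.

\begin{lemma}\label{copies}
Let $v,w\in V(G)$.
\begin{enumerate}
\item[(i)] If a copy of $v$ is adjacent to a copy of $w$ in $M^t(G)$, then $vw\in E(G)$.
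\item[(ii)] If $vw\in E(G)$, then every copy of $v$ is adjacent to $w$ itself.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Mycielskian of a graph $F$, the twins are pairwise non-adjacent, and $x'$ has the same neighbors in $V(F)$ as $x$. Both statements follow by induction on $t$.
\end{proof}

Copies therefore behave like vertices of $G$. The difficulty lies with the $2^t-1$ roots, about whose colors nothing is known. We show that only $t$ of them need to be considered at a time.

Chen's labeling of signed sets \cite{Chen17} supplies our topological input for $KG_s(n,k)$. That labeling also bears a resemblance to our argument on residues. It records the size of a largest stable subset, and it records the last element only through a residue. This suffices because a larger displacement would make room for one more element. In a $(p,q)$-coloring with $p/q<\chi$, the colors along a suitable path are spaced at least $q$ apart and likewise leave no room for one more element. Their residues modulo $q$ are then monotone, and we play this against the residues of the colors of $K_n$.

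\section{Main results}

We first find, in every optimal coloring of $M^t(G)$, a path that runs through the colors in order and contains at most $t$ roots. Next, we prove a lemma on residues, which tells us where to cut the circle of colors. Finally, we prove that $\chi_c=\chi$ for $M^t(K_n)$ with $n\geq4t+1$, and for $M^t(KG_s(n,k))$ above a threshold that is linear in $t$.

\subsection{Colorful paths with few roots}

A vector $a\in\mathbb{R}^{V(G)}$ is \textit{admissible} if $a_va_w<0$ implies $vw\in E(G)$. A \textit{scheme of rank $d$} for $G$ is a pair of continuous odd maps
\[
\psi:\mathbb{R}^N\to\mathbb{R}^{V(G)},\qquad \eta:\mathbb{R}^N\to\mathbb{R}^{N-d}
\]
such that every $\psi(x)$ is admissible, and $\psi$ and $\eta$ have no common zero other than $0$. We call $G$ \textit{tight} if it has a scheme of rank $\chi(G)$. The identity map of $\mathbb{R}^n$ shows that $K_n$ is tight.

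The next lemma is Chen's labeling \cite{Chen17} in this language. We include the short proof.

\begin{lemma}[Chen]\label{chen}
For $k\geq2$, $s\geq2$ and $n\geq sk$, the graph $KG_s(n,k)$ has a scheme of rank $n-s(k-1)$.
\end{lemma}

\begin{proof}
View a nonzero vector $X\in\{+1,-1,0\}^n$ as a pair $(X^+,X^-)$ of disjoint sets, and order such pairs by inclusion. Let $I(X)$ be the largest $i\leq k$ such that $X^+$ or $X^-$ contains an almost $s$-stable $i$-set. Put $\mu(X)=\max(X^+\cup X^-)$. When $i=I(X)<k$, define a label $\lambda(X)\in\{\pm1,\ldots,\pm s(k-1)\}$ as follows.

\textbf{Case I.} Both sides contain such an $i$-set. Then
\[
|\lambda(X)|=(i-1)(s-1)+\bigl(\mu(X)\bmod(s-1)\bigr)+1,
\]
and the sign is that of the side containing $\mu(X)$.

\textbf{Case II.} Only one side contains such an $i$-set. Then $|\lambda(X)|=(s-1)(k-1)+i$, and the sign is that of this side.

Clearly $\lambda(-X)=-\lambda(X)$. Suppose that $X\leq Y$ and $\lambda(X)=-\lambda(Y)$, say with $\lambda(X)>0$. Then $X$ and $Y$ fall under the same case and $I(X)=I(Y)=i$. Case II is impossible, since $Y^+\supseteq X^+$. In Case I, the numbers $\mu(X)\in X^+$ and $\mu(Y)\in Y^-$ are distinct and congruent modulo $s-1$, so $\mu(Y)\geq\mu(X)+s-1$. An almost $s$-stable $i$-subset of $X^-$ lies below $\mu(X)$, so it can be extended by $\mu(Y)$ inside $Y^-$. This contradicts $I(Y)=i$.

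For $I(X)<k$, put $\psi(X)=0$, and let $\eta(X)$ be the unit vector of $\mathbb{R}^{s(k-1)}$ with index $|\lambda(X)|$, taken with the sign of $\lambda(X)$. For $I(X)=k$, choose a vertex $S$ contained in one side of $X$, using the same $S$ for $-X$. Let $\psi(X)$ be the unit vector with index $S$, taken with the sign of that side, and put $\eta(X)=0$.

The cones spanned by chains of sign vectors form a simplicial fan covering $\mathbb{R}^n$. Extend $\psi$ and $\eta$ linearly on each cone. Along a chain no two values cancel, and vertices chosen from opposite sides are disjoint. Hence $(\psi,\eta)$ is a scheme.
\end{proof}

Coloring each set by its least element uses $n-s(k-1)$ colors. Together with Chen's lower bound, this shows that $KG_s(n,k)$ is tight.

It is well known that the Mycielski construction raises topological lower bounds by one; see \cite{GJS,ST}. We need a version that controls supports. The proof uses the usual staircase subdivision of a prism, which doubles only one vertex at a time.

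\begin{lemma}\label{transfer}
If $G$ has a scheme of rank $d$, then $M^t(G)$ has a scheme $(\psi,\eta)$ of rank $d+t$ such that the support of every $\psi(x)$ contains at most $t$ roots.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $(\psi,\eta)$ be such a scheme for $F=M^{t-1}(G)$. Let $v_1,\ldots,v_h$ be the vertices of $F$, and let $u$ be the apex of $M(F)$. Write $z^+=\max\{z,0\}$. For $a\in\mathbb{R}^{V(F)}$ and $y\geq0$, put
\[
\alpha_i=(-a_{v_i})^+,\qquad
\tau_i=\min\Bigl\{\alpha_i,\ \Bigl(y-\sum_{j<i}\alpha_j\Bigr)^{+}\Bigr\},
\]
and define $T(a,y)\in\mathbb{R}^{V(M(F))}$ by
\[
T_{v_i}=a_{v_i}+\tau_i,\qquad T_{v_i'}=-\tau_i,\qquad
T_u=y-\sum_i\tau_i=\Bigl(y-\sum_i\alpha_i\Bigr)^{+}.
\]
In words, the negative entries of $a$ are moved to the twins one after another, up to a total of $y$, and what is left of $y$ goes to the apex. For $y\leq0$, put $T(a,y)=-T(-a,-y)$. The two definitions agree at $y=0$. So $T$ is continuous and odd, and it vanishes only when $a=0$ and $y=0$.

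Let $a$ be admissible and $y\geq0$. A positive entry of $T(a,y)$ sits at $u$ or at a vertex $v$ with $a_v>0$. A negative entry sits at $w$ or $w'$ with $a_w<0$. If $T_u>0$, then all negative entries sit at twins. Hence $T(a,y)$ is admissible. By oddness, the same holds for $y\leq0$.

The support of $T(a,y)$ arises from that of $a$ by keeping each vertex or replacing it with its twin, with at most one exception. The exception is either that one vertex appears together with its twin, or that $u$ is added; these cannot both occur. So the number of roots in the support grows by at most one. The maps $(x,y)\mapsto T(\psi(x),y)$ and $(x,y)\mapsto\eta(x)$ form the required scheme.
\end{proof}

Without the bound on roots, the following is a consequence of the Zig-zag theorem \cite{ST}.

\begin{theorem}\label{path}
Let $G$ be tight and $m=\chi(G)+t$. For every proper coloring $\gamma:V(M^t(G))\to\{0,\ldots,m-1\}$, there is a path $z_0z_1\cdots z_{m-1}$ with $\gamma(z_j)=j$ for all $j$ that contains at most $t$ roots.
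\end{theorem}

\begin{proof}
Take the scheme of rank $m$ from Lemma \ref{transfer}, defined on $\mathbb{R}^N$, and put
\[
\Phi(x)=\Bigl(\eta(x),\ \sum_{\gamma(v)=0}\psi(x)_v,\ \ldots,\sum_{\gamma(v)=m-1}\psi(x)_v\Bigr)\in\mathbb{R}^N .
\]
Since $\psi(x)$ is admissible, its nonzero entries within one color class have the same sign. Therefore $\Phi(x)\neq0$ for $x\neq0$.

Let $w=(0,\ldots,0,1,-1,\ldots,(-1)^{m-1})\in\mathbb{R}^N$. Apply the Borsuk--Ulam theorem to the odd map $S^{N-1}\to\mathbb{R}^N/\mathbb{R}w$ induced by $\Phi$. We obtain a point $x$ for which $\Phi(x)$ is a nonzero multiple of $w$. Replacing $x$ by $-x$ if necessary, we may assume that the multiple is positive.

For each $j$, choose a vertex $z_j$ of color $j$ with $(-1)^j\psi(x)_{z_j}>0$. Consecutive vertices have opposite signs, so they are adjacent. All of them lie in the support of $\psi(x)$, which contains at most $t$ roots.
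\end{proof}

\subsection{Residues of stable sets}

Throughout this subsection, $m\geq2$ and
\begin{equation}\label{pq}
p=(m-1)q+e,\qquad 1\leq e\leq q-1,\qquad\gcd(p,q)=1 .
\end{equation}
For an integer $\theta$ and $\beta\in\mathbb{Z}_p$, let $d_\theta(\beta)\in\{0,\ldots,p-1\}$ represent $\beta-\theta$. Call $C\subseteq\mathbb{Z}_p$ \textit{$\theta$-monotone} if the residues $d_\theta(\beta)\bmod q$, for $\beta\in C$, are less than $e$ and do not decrease as $d_\theta(\beta)$ increases.

We choose the cut $\theta$ at a maximum of partial sums, as in the classical cycle lemma.

\begin{lemma}\label{residue}
For every $q$-stable set $B\subseteq\mathbb{Z}_p$, there is a $\theta$ such that every $\theta$-monotone subset of $B$ has at most $|B|/2$ elements.
\end{lemma}

\begin{proof}
Put $a=\lceil e/2\rceil$, so that $e\leq2a\leq q$. Give an integer $x$ the weight
\[
g(x)=\begin{cases}
+1&\text{if } 0\leq x\bmod q\leq a-1,\\
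-1&\text{if } q-a\leq x\bmod q\leq q-1,\\
0&\text{otherwise.}
\end{cases}
\]
Let $\widetilde B\subseteq\mathbb{Z}$ be the preimage of $B$. Each cell $J_i=[iq,(i+1)q)$ contains at most one element of $\widetilde B$. Let $g_i$ be the weight of that element, or $0$ if there is none.

The sequence $(g_i)_{i\in\mathbb{Z}}$ has period $p$. In $p$ consecutive cells, each $\beta\in B$ has $q$ preimages, one in each residue class modulo $q$, because $\gcd(p,q)=1$. So the sum of the $g_i$ over a period is zero, and the partial sums are periodic. At a maximum of the partial sums we find an index $i_0$ such that
\begin{equation}\label{sums}
g_{i_0}+\cdots+g_{i_0+h}\leq0\quad\text{and}\quad g_{i_0-1-h}+\cdots+g_{i_0-1}\geq0\qquad\text{for all }h\geq0.
\end{equation}

Put $\theta=i_0q$, and represent $B$ by integers $\beta_1<\cdots<\beta_n$ in $[\theta,\theta+p)$. Note that $d_\theta(\beta_i)\equiv\beta_i\pmod q$. Let $C\subseteq B$ be $\theta$-monotone. Let $C_1$ consist of its elements with residue less than $a$, and put $C_2=C\setminus C_1$. Every element of $C_1$ precedes every element of $C_2$.

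Suppose that $C_1$ is nonempty, with last element $\beta_i$. The cells from $J_{i_0}$ to the cell of $\beta_i$ meet $\widetilde B$ exactly in $\beta_1,\ldots,\beta_i$. By (\ref{sums}), these numbers have total weight at most $0$. The elements of $C_1$ have weight $+1$, so $2|C_1|\leq i$.

Suppose that $C_2$ is nonempty, with first element $\beta_j$. If $\beta\in C_2$ has residue $\rho$, then $a\leq\rho\leq e-1$. So $\beta-p$ has residue $\rho-e+q\in[q-a,q-1]$, and its weight is $-1$. The cells from the cell of $\beta_j-p$ to $J_{i_0-1}$ meet $\widetilde B$ exactly in $\beta_j-p,\ldots,\beta_n-p$. By (\ref{sums}), these numbers have total weight at least $0$. Hence $2|C_2|\leq n-j+1$.

If both sets are nonempty, then $i<j$. In all cases $2|C|\leq n$.
\end{proof}

Let $c$ be a $(p,q)$-coloring of $M^t(G)$. A vertex is \textit{near} $\beta\in\mathbb{Z}_p$ if its color is at distance less than $q$ from $\beta$. We call $\beta$ an \textit{anchor} if, among any two adjacent vertices near $\beta$, at least one is a root.

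\begin{lemma}\label{anchor}
Let $G$ be tight, let $m=\chi(G)+t$, and let $c$ be a $(p,q)$-coloring of $M^t(G)$ satisfying \textup{(\ref{pq})}. Let $B$ be a $q$-stable set of anchors. Then, for every $\theta$, the set $B$ has a $\theta$-monotone subset with at least $|B|-2t$ elements.
\end{lemma}

\begin{proof}
Write $d=d_\theta$. The map $\gamma(v)=\lfloor d(c(v))/q\rfloor$ is a proper coloring with colors $0,\ldots,m-1$. Take the path $z_0\cdots z_{m-1}$ given by Theorem \ref{path}, and write $d(c(z_j))=jq+o_j$ with $0\leq o_j<q$. Consecutive vertices are adjacent, and $d(c(z_{m-1}))<p$. Hence
\begin{equation}\label{offsets}
0\leq o_0\leq o_1\leq\cdots\leq o_{m-1}\leq e-1 .
\end{equation}
Put $o_{-1}=0$ and $o_m=e-1$.

Since $B$ is $q$-stable, each vertex is near at most two elements of $B$. Let $C$ be the set of $\beta\in B$ such that no root of the path is near $\beta$. Then $|C|\geq|B|-2t$.

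Let $\beta\in C$, and write $d(\beta)=jq+\rho$ with $0\leq\rho<q$. We claim that
\begin{equation}\label{between}
o_{j-1}\leq\rho\leq o_{j+1}.
\end{equation}
The vertex $z_j$ is near $\beta$. If $j\geq1$ and $\rho<o_{j-1}$, then $z_{j-1}$ is near $\beta$ as well. If $j\leq m-2$ and $\rho>o_{j+1}$, then so is $z_{j+1}$. In either case two adjacent vertices of the path are near the anchor $\beta$, and one of them is a root, contrary to $\beta\in C$. The remaining inequalities, $\rho\geq o_{-1}$ for $j=0$ and $\rho\leq o_m$ for $j=m-1$, are immediate. This proves (\ref{between}). In particular $\rho<e$.

Now let $\beta'\in C$ have $d(\beta')=j'q+\rho'>d(\beta)$, with $0\leq\rho'<q$. By $q$-stability, $j'>j$, and $\rho'\geq\rho$ when $j'=j+1$. When $j'\geq j+2$, (\ref{offsets}) and (\ref{between}) give $\rho\leq o_{j+1}\leq o_{j'-1}\leq\rho'$. Thus $C$ is $\theta$-monotone.
\end{proof}

\subsection{The circular chromatic number of $M^t(G)$}

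Suppose that $\chi_c(M^t(G))<m=\chi(M^t(G))$. Then a coloring attaining $\chi_c$, with $\gcd(p,q)=1$, satisfies (\ref{pq}). Lemmas \ref{residue} and \ref{anchor} give $|B|-2t\leq|B|/2$ for every $q$-stable set $B$ of anchors. We record this.

\begin{theorem}\label{general}
Let $G$ be tight, and suppose that $\chi_c(M^t(G))=p/q<\chi(G)+t$ in lowest terms. Then, in every $(p,q)$-coloring of $M^t(G)$, a $q$-stable set of anchors has at most $4t$ elements.
\end{theorem}

A vertex of $G$ is \textit{universal} if it is adjacent to all other vertices of $G$.

\begin{theorem}\label{main}
Let $t\geq1$. If a tight graph $G$ has at least $4t+1$ universal vertices, then $\chi_c(M^t(G))=\chi(G)+t$. In particular,
\[
\chi_c(M^t(K_n))=n+t\qquad\text{for all }n\geq4t+1.
\]
\end{theorem}

\begin{proof}
Let $c$ be a $(p,q)$-coloring of $M^t(G)$, and let $b$ be a universal vertex of $G$. A vertex near $c(b)$ is not adjacent to $b$. By Lemma \ref{copies}(ii), it is a root or a copy of $b$. By Lemma \ref{copies}(i), no two copies of $b$ are adjacent. Hence $c(b)$ is an anchor.

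The universal vertices form a clique. So their colors form a $q$-stable set of at least $4t+1$ anchors, and Theorem \ref{general} applies.
\end{proof}

Theorem \ref{main} improves on all three bounds of Theorem \ref{known} for every $t\geq5$. Together with (\ref{drop}), it determines the order of the threshold.

\begin{corollary}
For $t\geq1$, let $n_0(t)$ be the least integer such that $\chi_c(M^t(K_n))=n+t$ for all $n\geq n_0(t)$. Then $t+2\leq n_0(t)\leq4t+1$.
\end{corollary}

Conjecture \ref{conj} asserts that $n_0(t)=t+2$, and we do not prove this. For $2t<n\leq 4t$, the same argument still improves on the trivial bound $\chi_c>\chi-1$.

\begin{theorem}\label{lower}
Let $t\geq1$, $n>2t$ and $m=n+t$. Then
\[
\chi_c(M^t(K_n))\geq\frac{m(m-1)}{m-1+2t/n}.
\]
\end{theorem}

\begin{proof}
We may assume that $\chi_c=p/q<m$, so that (\ref{pq}) holds. Fix a $(p,q)$-coloring, and let $B$ consist of the $n$ colors on $K_n$. As above, $B$ is a $q$-stable set of anchors.

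Exactly $me$ of the numbers $0,\ldots,p-1$ have residue less than $e$ modulo $q$. Averaging over $\theta$, we find a $\theta$ for which at most $nme/p$ elements $\beta\in B$ satisfy $d_\theta(\beta)\bmod q<e$. Lemma \ref{anchor} gives
\[
1-\frac{2t}{n}\leq\frac{me}{p}=m-\frac{m(m-1)}{p/q},
\]
which is the stated inequality.
\end{proof}

The graphs $KG_s(n,k)$ in the next theorem have no universal vertices. Here the anchors come from large stars inside color classes. The use of stars in circular colorings of Kneser graphs goes back to Hajiabolhassan and Zhu \cite{HZ2}.

\begin{theorem}\label{stable}
Let $k\geq2$, $s\geq2$, $t\geq0$, and $n\geq4t+\max\{t,\,24k^4,\,2sk^2\}$. Then
\[
\chi_c\bigl(M^t(KG_s(n,k))\bigr)=n-s(k-1)+t .
\]
\end{theorem}

\begin{proof}
Put $G=KG_s(n,k)$ and $m=n-s(k-1)+t$. Suppose that $\chi_c(M^t(G))=p/q<m$ in lowest terms, and fix a $(p,q)$-coloring $c$. We construct distinct elements $i\in[n]$, one at a time, together with colors $\beta_i$ that form a $q$-stable set and satisfy
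\begin{equation}\label{star}
\text{if a copy of $S\in V(G)$ is near $\beta_i$, then $i\in S$.}
\end{equation}
By Lemma \ref{copies}(i), every such $\beta_i$ is an anchor. The graph $G$ is tight by Lemma \ref{chen}. So it suffices to construct $4t+1$ of these colors, which contradicts Theorem \ref{general}.

Let $I$ be the set of elements chosen so far, with $|I|\leq4t$, and put $\nu=n-|I|$. Then $\nu\geq\max\{t,24k^4,2sk^2\}$ and $m\leq\nu+5t\leq6\nu$. Count the $k$-subsets of $[n]\setminus I$ that are almost $s$-stable with respect to the order of $[n]\setminus I$. This shows that the number of vertices of $G$ avoiding $I$ is at least
\[
\binom{\nu-(s-1)(k-1)}{k}\geq\frac{(\nu-s(k-1))^k}{k!}\geq\frac{\nu^k}{k!}\Bigl(1-\frac1{2k}\Bigr)^k\geq\frac{\nu^k}{2\,k!}.
\]
Cut $\{0,\ldots,p-1\}$ into $m$ intervals of at most $q$ elements, and put $D=k^2\binom{\nu-2}{k-2}$. For one of the intervals, the family $\mathcal{A}$ of vertices of $G$ that avoid $I$ and have their color in that interval satisfies
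\[
|\mathcal{A}|\geq\frac{\nu^{k-1}}{12\,k!}>\frac{2k^3(k-1)\nu^{k-2}}{k!}\geq2D .
\]

The family $\mathcal{A}$ is intersecting, and its members have a common element $i\notin I$. Otherwise, fix $A\in\mathcal{A}$, and for each $x\in A$ fix $A_x\in\mathcal{A}$ avoiding $x$. Every member of $\mathcal{A}$ would contain one of the at most $k^2$ pairs $\{x,y\}$ with $x\in A$ and $y\in A_x$. This would give $|\mathcal{A}|\leq D$.

Choose $A_0\in\mathcal{A}$ of median color, and put $\beta_i=c(A_0)$. The two halves
\[
\{A\in\mathcal{A}:c(A)\leq\beta_i\}\quad\text{and}\quad\{A\in\mathcal{A}:c(A)\geq\beta_i\}
\]
both have more than $D$ members. Suppose that a copy of $S$ is near $\beta_i$. Its color is then at distance less than $q$ from all the colors in one of the two halves. By Lemma \ref{copies}(ii), the set $S$ meets every member of that half. If $i\notin S$, that half has at most $k\binom{\nu-2}{k-2}\leq D$ members, a contradiction. Thus (\ref{star}) holds for $i$.

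Finally, $A_0$ avoids $I$. By (\ref{star}), it is not near $\beta_j$ for any $j\in I$. So the chosen colors still form a $q$-stable set, and the construction continues.
\end{proof}

The graph $KG(n,k)$ contains $KG_2(n,k)$ and has the same chromatic number. We therefore obtain the theorem of Alishahi and Hajiabolhassan \cite{AH} with a threshold that is linear in $t$.

\begin{corollary}
If $k\geq2$, $t\geq0$ and $n\geq4t+\max\{t,24k^4\}$, then $\chi_c(M^t(KG(n,k)))=n-2k+2+t$.
\end{corollary}

\end{document}
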